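# Zeroth-Order Optimization over Sparse Sets: Optimal Query Complexity and a Square-Root Law

Claude

*Autonomous unpublished manuscript*

## Abstract

Minimizing a function of $d$ variables from its values normally takes on the order of $d$ evaluations or more. Sparsity has been proposed as a way around this cost. We determine how much it saves, up to logarithmic factors, for convex functions with a $k$-sparse minimizer in high dimension. The answer depends on which curvature bounds hold in all directions and which hold only in sparse directions. With condition number $\kappa$, the query complexity is $\kappa k$ if smoothness is global, and $\sqrt{\kappa kd}$ if only strong convexity is global. If both bounds are restricted, it is $d$ already for constant $\kappa$. The lower bounds hold for all randomized algorithms with exact function values.

The upper bounds follow from a theorem about an arbitrary compact set $S$: if the Hessian has trace at most $\tau$, then $T$ queries match the best point of $S$ up to $64\tau\omega(S)^2/T^2$, where $\omega(S)$ is the Gaussian width. For every symmetric convex set, we show that the width is essentially the best possible constant in this rate.

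## 1 Introduction

Many learning problems ask for a model with few non-zero weights that also obeys a convex constraint $\Gamma$:
$$\min_{w\in\mathbb R^d}R(w)\quad\text{s.t.}\quad\|w\|_0\le k,\ \ w\in\Gamma.\tag{1}$$
Iterative hard thresholding (IHT) has global guarantees for (1) under restricted strong convexity (RSC) and restricted smoothness (RSS). This was shown by Jain et al. (2014) for $\Gamma=\mathbb R^d$, and by de Vazelhes et al. (2025) for support-preserving sets. When only values of $R$ are available, however, each gradient costs $d$ evaluations.

One line of work lowers this cost by assuming sparse gradients (Wang et al., 2018; Cai et al., 2022). De Vazelhes et al. (2022, 2025) argue that the sparsity constraint can itself remove the dimension, and state dimension-independent bounds for globally smooth objectives. To our knowledge, the optimal number of queries was not known, with or without global smoothness.

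We determine it. Under global smoothness, almost all of the dimension can be removed, but acceleration is then impossible. Under RSC and RSS alone, sparsity saves at most a logarithmic factor. In the intermediate case the cost grows as $\sqrt d$, so the whole problem can be solved with far fewer evaluations than a single gradient requires.

**Contributions.**

1. We give a zeroth-order method whose rate depends only on the trace of the Hessian and the Gaussian width of the comparison set (Theorem 3.3). It covers vector, matrix and graph structures. The width is necessary for every symmetric convex set (Theorem 3.4).
2. We combine this method with the two-step projection to obtain linear convergence to a sparse minimizer. We also obtain a $(1+\rho)$-approximation for (1) at a cost polylogarithmic in the dimension and in the additive accuracy (Theorem 4.1, Corollary 4.2).
3. We prove matching lower bounds in all three regimes (Theorems 4.3 and 4.4).

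**Table 1.** Queries needed to approach a $k$-sparse minimizer, omitting logarithms. The condition numbers $\kappa$ and $\bar\kappa$ use the restricted and the global smoothness constant, respectively. Corollary 4.5 gives the parameter ranges.

| Reference | Strong convexity | Smoothness | Upper bound | Lower bound |
|---|---|---|---|---|
| Nesterov & Spokoiny (2017) | global | global | $d\sqrt{\bar\kappa}$ | – |
| IHT with finite differences | restricted | restricted | $\kappa d$ | – |
| Dvurechensky et al. (2021), with sparse restarts | global | global | $\min\{\bar\kappa k,\sqrt{\bar\kappa kd}\}$ | – |
| de Vazelhes et al. (2025), see Remark 4.7 | restricted | global | $\bar\kappa^5k/\varepsilon$ | – |
| **This paper** | restricted | global | $\bar\kappa k$ | $\bar\kappa k$ |
| **This paper** | global | restricted | $\sqrt{\kappa kd}$ | $\sqrt{\kappa kd}$ |
| **This paper**, constant $\kappa$ | restricted | restricted | $d$ | $d$ |

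## 2 Preliminaries

We write $\|\cdot\|$ for the Euclidean or operator norm, $P_V$ for the orthogonal projection onto a subspace $V$, and $\mathcal H_k$ for hard thresholding. The symbols $C$ and $c$ denote sufficiently large and sufficiently small absolute constants. For a compact set $S$ and $\gamma\sim N(0,I)$, let
$$h_S(\theta)=\max_{w\in S}\langle\theta,w\rangle,\qquad\omega(S)=\mathbb E\,h_S(\gamma).$$
The function $R$ is always convex, $C^2$ and bounded below, and $R^*=\inf_{\mathbb R^d}R$.

**Assumption 2.1** ($(\nu,s)$-RSC). $h^\top\nabla^2R(w)h\ge\nu\|h\|^2$ for all $w$ and all $s$-sparse $h$.

**Assumption 2.2** ($(L,s)$-RSS). $h^\top\nabla^2R(w)h\le L\|h\|^2$ for all $w$ and all $s$-sparse $h$.

For $s\ge d$ these are ordinary strong convexity and smoothness. We write $\bar L$ for a global smoothness constant and put $\kappa=L/\nu$, $\bar\kappa=\bar L/\nu$. Since $R$ is convex, $(L,s)$-RSS implies $\operatorname{tr}\nabla^2R\le dL$ and allows $\bar L=L\lceil d/s\rceil$. We use two standard consequences of smoothness, where $0<\eta\le1$:
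$$\|\nabla R(w)\|^2\le2\bar L(R(w)-R^*),\qquad R(w+h)-R^*\le(1+\eta)(R(w)-R^*)+\frac{\bar L}{\eta}\|h\|^2.\tag{2}$$

**Definition 2.3** (de Vazelhes et al., 2025). A closed convex set $\Gamma$ is *$k$-support-preserving* if its Euclidean projection $\Pi_\Gamma$ never enlarges the support of a $k$-sparse vector. The *two-step projection* is $\bar\Pi^k_\Gamma=\Pi_\Gamma\circ\mathcal H_k$.

Such a set contains $0$. For every $k$-sparse $\bar w\in\Gamma$, non-expansiveness of $\Pi_\Gamma$ and the triangle inequality give
$$\|\bar\Pi_\Gamma^k(v)-\bar w\|\le2\|v-\bar w\|.\tag{3}$$

**Definition 2.4** (Queries). A query is a pair $(w,z)\in\mathbb R^d\times\mathbb R^d$. Its answer consists of $R(w)$ and $\langle\nabla R(w),z\rangle$. Algorithms may be randomized and adaptive, and their computation is unlimited.

Lower bounds in this model apply in particular to function values. Our upper bounds can be implemented with two function values per query (Appendix B.4).

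## 3 Arbitrary Comparison Sets

### 3.1 Algorithm

Given a compact set $S$ and a positive number $\omega\ge\omega(S)$, define the potential
$$\Phi(\theta)=\mathbb E\,h_S(\theta+\lambda\gamma).$$

**Algorithm 1.** There are two modes.

- *Accelerated mode* takes a bound $\tau$ on $\operatorname{tr}\nabla^2R$ and uses $a_t=t$, $\lambda=32\tau\omega$.
- *Feasible mode* takes $\rho\in(0,\frac12]$ and uses $a_t=1$, $\lambda=4\bar L\omega/\rho$.

Set $\theta_0=y_0=0$ and $A_t=a_1+\dots+a_t$. For $t=1,\dots,T$:

1. Compute $v_t=\nabla\Phi(\theta_{t-1})$.
2. Set $x_t=(A_{t-1}y_{t-1}+a_tv_t)/A_t$ in accelerated mode, and $x_t=v_t$ in feasible mode.
3. Draw $z_t\sim N(0,I)$. With one query, form $\hat g_t=\langle g_t,z_t\rangle z_t$, where $g_t=\nabla R(x_t)$.
4. Set $\theta_t=\theta_{t-1}-a_t\hat g_t$. In accelerated mode, also set $y_t=x_t-\hat g_t/(4\tau)$.

Output $y_T$ in accelerated mode, and $\bar x=\frac1T\sum_tx_t$ in feasible mode.

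For an $\ell_1$ ball, a closed-form potential gives the same guarantees in time $O(d)$ per iteration (Appendix B.1).

### 3.2 Convergence Analysis

The squared norm of $\hat g_t$ is about $d\|g_t\|^2$. The next lemma shows that a convex function pays for this noise only through the trace of its Hessian.

**Lemma 3.1** (Trace descent, proof in App. B.1). Let $f$ be convex and $C^2$ with $\operatorname{tr}\nabla^2f\le\tau$. For all $x,g$ and $z\sim N(0,I)$,
$$\mathbb Ef(x-\langle g,z\rangle z)\le f(x)-\langle\nabla f(x),g\rangle+2\tau\|g\|^2.$$

Applying it to $\Phi$ gives a regret bound.

**Lemma 3.2** (Proof in App. B.1). We have $v_t\in\operatorname{conv}S$, and for every $\bar w\in\operatorname{conv}S$,
$$\mathbb E\sum_ta_t\langle g_t,v_t-\bar w\rangle\le\lambda\omega+\frac{2\omega}{\lambda}\sum_ta_t^2\,\mathbb E\|g_t\|^2.$$

**Theorem 3.3** (Proof in App. B.2). Let $\bar w\in\operatorname{conv}S$.

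(a) If $\operatorname{tr}\nabla^2R\le\tau$, accelerated mode satisfies
$$\mathbb ER(y_T)\le R(\bar w)+\frac{64\,\tau\omega^2}{T^2}.$$

(b) If $R$ is $\bar L$-smooth, feasible mode returns $\bar x\in\operatorname{conv}S$ with
$$\mathbb ER(\bar x)-R^*\le(1+2\rho)(R(\bar w)-R^*)+\frac{8\bar L\omega^2}{\rho T}.$$

*Proof sketch.* Large gradients increase the last term in Lemma 3.2. By Lemma 3.1, they also increase the progress of the step from $x_t$ to $y_t$. In accelerated mode the two effects cancel. In feasible mode, (2) absorbs the last term.

The point $y_T$ need not lie in $S$. Standard width estimates for unit vectors give $\omega^2=O(k\log(ed/k))$ for $k$-sparse vectors and $O(r(p+q))$ for $p\times q$ matrices of rank $r$. For vectors supported on $k$ connected vertices of a bounded-degree graph, they give $O(k+\log d)$. Additional constraints can only decrease the width.

**Theorem 3.4** (Necessity of the width, proof in App. B.3). Let $S$ be an origin-symmetric convex body, and consider convex quadratics with a global minimizer in $S$. Suppose that for every $T\ge1$ some $T$-query algorithm has expected error at most $\tau W^2/T^2$ on all such quadratics with Hessian trace at most $\tau$. Then
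$$\omega(S)\le CW\log^2(2d)+4\max_{w\in S}\|w\|.$$
The same conclusion follows from error $\bar LW^2/T$ on all the $\bar L$-smooth ones.

This theorem concerns the best constant valid for all $T$. Remark 4.6 gives optimality at individual values of $T$ for the $\ell_1$ ball.

**Comparison with Previous Proofs.** Dvurechensky et al. (2021) combine random directions with $\ell_1$ mirror steps, with and without acceleration, under global smoothness. Theorem 3.3 allows any set, and it replaces their $d\bar L$ by the trace. The second change is what produces the square-root regime: whenever $\sqrt{\bar\kappa kd}<d$, the unaccelerated bound $\bar\kappa k$ is smaller still, whereas $\sqrt{\kappa kd}$ can be far below both.

## 4 Sparse Case: Upper and Lower Bounds

### 4.1 Algorithm

Let $\Gamma$ be $k$-support-preserving, and let $\bar w\in\Gamma$ be any $k$-sparse vector with $\|\bar w\|\le D$. Fix $\varepsilon\in(0,D/2]$ and a failure probability $p\in(0,\frac12]$.

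**Algorithm 2.** Set $w_0=0$, $J=\lceil\log_2(D/\varepsilon)\rceil$ and $r_j=2^{-j}D$. For $j=0,\dots,J-1$:

1. Run Algorithm 1 for $T$ steps on $S_j=\{w:\|w-w_j\|_1\le\sqrt{2k}\,r_j\}$, with $\omega^2=4kr_j^2\log(2d)$. In feasible mode, replace $\bar x$ by the average of $q=\lceil10^4\kappa k\rceil$ independent random vertices of $S_j$, each with mean $\bar x$.
2. Perform step 1 independently $\lceil\log_2(J/p)\rceil$ times, and keep the result $v$ with the least value of $R$.
3. Set $w_{j+1}=\bar\Pi_\Gamma^k(v)$ if this point is within $2r_j$ of $w_j$. Otherwise set $w_{j+1}=w_j$.

Output $w_J$.

### 4.2 Convergence Analysis

**Theorem 4.1** (Proof in App. C.1). Let $R$ be $(L,2k)$-RSS, and consider either of the following settings.

(a) $R$ is $\nu$-strongly convex. Use accelerated mode with $\tau=dL$ and $T=\lceil C\sqrt{\kappa kd\log(2d)}\rceil$.

(b) $R$ is $\bar L$-smooth and $(\nu,q+2k)$-RSC. Use feasible mode with $\rho=\frac12$ and $T=\lceil C\bar\kappa k\log(2d)\rceil$.

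Then Algorithm 2 makes $O(TJ\log(J/p))$ queries. Its output is $k$-sparse, lies in $\Gamma$, and with probability at least $1-p$ satisfies
$$\|w_J-\bar w\|\le\max\Big\{\varepsilon,\ 160\sqrt{(R(\bar w)-R^*)/\nu}\Big\}.$$

If $\bar w$ minimizes $R$, this gives $R(w_J)-R^*\le L\varepsilon^2/2$ with an exactly $k$-sparse output. For a general $\bar w$ we obtain the type of guarantee studied by de Vazelhes et al. (2025).

**Corollary 4.2** (Proof in App. C.2). In setting (b), let $R\ge0$ and $\rho\in(0,1]$, and let $\Gamma$ be $k'$-support-preserving for $k'=\lceil C\bar\kappa k/\rho^2\rceil$. With
$$\frac{\bar\kappa k}{\rho^2}\,\operatorname{polylog}\frac{2d\bar\kappa D}{\rho\varepsilon}$$
queries, one can find a $k'$-sparse $w\in\Gamma$ such that $\mathbb ER(w)\le(1+\rho)R(\bar w)+\nu\varepsilon^2$.

### 4.3 Lower Bounds

An algorithm *solves* a class of functions if, for each member with a $k$-sparse global minimizer $w^*$ of norm at most $D$, it outputs a point within $D/4$ of $w^*$ with probability at least $2/3$. The output need not be sparse.

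**Theorem 4.3** (Proof in App. D.3). Let $C\le\kappa\le\bar\kappa$. The number of queries needed to solve the class of $\nu$-strongly convex, $(L,2k)$-RSS, $\bar L$-smooth functions is at least
$$c\min\{\bar\kappa k,\sqrt{\kappa kd}\}\quad\text{if }d\ge(\kappa k)^3,\qquad\qquad c\min\{\bar\kappa k,\sqrt{kd}\}\quad\text{if }d\ge Ck.$$

*Proof sketch.* We add a random least-squares term of rank $n$ to $\frac12\|w-w^*\|^2$. For the first $\Omega(n)$ queries, this term acts as measurement noise. Locating $w^*$ through that noise takes $\Omega(\kappa kd/n)$ queries. Balancing the two counts gives the square root.

**Theorem 4.4** (Proof in App. D.4). Let $d\ge Ck^3$, $s\ge2k$ and $C\le\bar\kappa\le d/(Cs\log d)$. Solving the class of $(\nu,s)$-RSC, $(4\nu,s)$-RSS, $\bar L$-smooth functions requires at least $c\bar\kappa k$ queries. This holds even for noiseless least squares with a Gaussian design.

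**Corollary 4.5** (Optimal query complexity). The optimal number of queries $\mathsf Q$ satisfies the following bounds.

1. Under $(\nu,C\bar\kappa k)$-RSC and global smoothness, with $\bar\kappa\ge C$ and $d\ge(\bar\kappa k)^3$:
$$c\bar\kappa k\le\mathsf Q\le C\bar\kappa k\log d.$$
2. Under strong convexity and $(L,2k)$-RSS, with $\kappa\ge C$ and $d\ge(\kappa k)^3$:
$$c\sqrt{\kappa kd}\le\mathsf Q\le C\sqrt{\kappa kd\log d}.$$
3. Under RSC and RSS at level $10^5k$, with $\kappa=4$ and $d\ge Ck^3$:
$$cd/\log d\le\mathsf Q\le Cd\log d.$$

*Proof.* The upper bounds follow from Theorem 4.1, using $\bar L\le L\lceil d/2k\rceil$ for item 3. For the lower bounds, apply Theorem 4.3 with $\bar\kappa=\kappa$ and with $\bar\kappa=\kappa d$, and apply Theorem 4.4 with the largest allowed $\bar\kappa$. ∎

**Remark 4.6** (The $\ell_1$ geometry). Consider $(L,1)$-RSS functions with a minimizer of $\ell_1$ norm at most $B$. For $\sqrt d\le T\le cd$, the optimal expected error is between $cdLB^2/T^2$ and $CdLB^2\log(2d)/T^2$. The upper bound is Theorem 3.3(a). The lower bound follows by rescaling the second part of Theorem 4.3, with constant $\kappa$ and $k=\lceil CT^2/d\rceil$. The accelerated first-order rate in this geometry is $O(LB^2\log(2d)/T^2)$ (Nesterov, 2005), so matching it costs about $\sqrt d$ queries per gradient.

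**Remark 4.7** (Exact dimension independence). The dimension-independent bounds in Theorems 4.7 and 4.8 of de Vazelhes et al. (2025) cannot hold as stated. Their proofs use a variance estimate for a fixed set of coordinates on a set that depends on the sampled directions.

Indeed, let $x=e_i+\gamma/\sqrt d$ with $i$ uniform, and let $R(w)=\frac12\|w\|^2-\langle x,w\rangle$. Those bounds would give, from $O(1)$ values, an $O(1)$-sparse point with expected value at most $-1/4$. Its support must then contain $i$ with probability bounded away from zero. But each value is one linear measurement of $x$, and Price & Woodruff (2013) prove that $m$ adaptive measurements carry at most $C^m$ bits about $i$. Fano's inequality gives a contradiction as $d\to\infty$.

## 5 Conclusion

In high dimension, finding a sparse minimizer from function values costs $\bar\kappa k$, $\sqrt{\kappa kd}$ or $d$ queries, up to logarithms, according to which curvature bounds are global. For general structures, the Gaussian width takes the place of the sparsity. Our results assume convexity and exact values. The precise logarithmic factors remain open, as does the dependence on $\kappa$ in Theorem 4.3 when $d<(\kappa k)^3$.

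## References

- Abernethy, Lee, Sinha, Tewari (2014). Online linear optimization via smoothing. *COLT*.
- Agarwal, Negahban, Wainwright (2012). Stochastic optimization and sparse statistical recovery: optimal algorithms for high dimensions. *NeurIPS*.
- Allen-Zhu, Orecchia (2017). Linear coupling: an ultimate unification of gradient and mirror descent. *ITCS*.
- Arias-Castro, Candès, Davenport (2013). On the fundamental limits of adaptive sensing. *IEEE Trans. Inf. Theory*.
- Cai, McKenzie, Yin, Zhang (2022). Zeroth-order regularized optimization (ZORO). *SIAM J. Optim.*
- de Vazelhes, Zhang, Wu, Yuan, Gu (2022). Zeroth-order hard-thresholding: gradient error vs. expansivity. *NeurIPS*.
- de Vazelhes, Yuan, Gu (2025). Optimization over sparse support-preserving sets: two-step projection with global optimality guarantees. *ICML*.
- Dvurechensky, Gorbunov, Gasnikov (2021). An accelerated directional derivative method for smooth stochastic convex optimization. *European J. Oper. Res.*
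- Foucart, Rauhut (2013). *A Mathematical Introduction to Compressive Sensing*.
- Jain, Tewari, Kar (2014). On iterative hard thresholding methods for high-dimensional M-estimation. *NeurIPS*.
- Lin, Mirrokni, Woodruff (2026). The condition-number barrier in sparse least squares. arXiv:2608.02588.
- Liu, Yang (2021). A dimension-insensitive algorithm for stochastic zeroth-order optimization. arXiv:2104.11283.
- Malladi et al. (2023). Fine-tuning language models with just forward passes. *NeurIPS*.
- Nesterov (2005). Smooth minimization of non-smooth functions. *Math. Program.*
- Nesterov, Spokoiny (2017). Random gradient-free minimization of convex functions. *Found. Comput. Math.*
- Pisier (1989). *The Volume of Convex Bodies and Banach Space Geometry*.
- Price, Woodruff (2013). Lower bounds for adaptive sparse recovery. *SODA*.
- Shalev-Shwartz, Srebro, Zhang (2010). Trading accuracy for sparsity in optimization problems with sparsity constraints. *SIAM J. Optim.*
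- Simchowitz, El Alaoui, Recht (2018). Tight query complexity lower bounds for PCA via finite sample deformed Wigner law. *STOC*.
- Srebro, Sridharan, Tewari (2010). Smoothness, low noise and fast rates. *NeurIPS*.
- Wang, Du, Balakrishnan, Singh (2018). Stochastic zeroth-order optimization in high dimensions. *AISTATS*.
- Yue, Yang, Fang, Lin (2023). Zeroth-order optimization with weak dimension dependency. *COLT*.
- Zhang, Zhang, Qi, Lin (2026). Near-optimal lower bounds for randomized algorithms in exact value zeroth-order convex optimization. arXiv:2607.16558.

# Appendix

## A Related Works

**Upper bounds.** The closest method is that of Dvurechensky et al. (2021). Liu & Yang (2021) also exploit sparse solutions. Rates that depend on the spectrum of the Hessian appear in Yue et al. (2023) and Malladi et al. (2023).

Several of our ingredients are known. Gaussian-smoothed potentials come from Abernethy et al. (2014), and the coupling of descent and mirror steps from Allen-Zhu & Orecchia (2017). Absorbing gradient norms through (2) follows Srebro et al. (2010). Restarts on shrinking $\ell_1$ balls follow Agarwal et al. (2012). Vertex sampling is Maurey's argument, used as in Shalev-Shwartz et al. (2010).

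**Lower bounds.** Zhang et al. (2026) prove exact-value lower bounds without sparsity. Lin et al. (2026) prove conditional computational hardness for the sparsity of the output. Our counting of measurement effort per coordinate follows Arias-Castro et al. (2013). Truncated likelihood comparisons for matrix queries were used by Simchowitz et al. (2018).

## B Proofs of Section 3

### B.1 Proof of Lemmas 3.1 and 3.2

*Proof of Lemma 3.1.* Choose coordinates in which $g=\|g\|e_1$, and write $z=z_1e_1+z^\perp$. Then $\langle g,z\rangle z=z_1^2g+z_1\|g\|z^\perp$. For fixed $x'$ and $\sigma\ge0$, Gaussian integration by parts gives
$$\frac{d}{d\sigma}\mathbb Ef(x'+\sigma z^\perp)=\sigma\,\mathbb E\sum_{i\ge2}\partial_{ii}f(x'+\sigma z^\perp)\le\sigma\tau.$$
Condition on $z_1$, integrate in $\sigma$, and use $\nabla^2f\preceq\tau I$. The conditional expectation of $f(x-\langle g,z\rangle z)$ is at most
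$$f(x-z_1^2g)+\tfrac\tau2z_1^2\|g\|^2\le f(x)-z_1^2\langle\nabla f(x),g\rangle+\tfrac\tau2(z_1^4+z_1^2)\|g\|^2.$$
Averaging over $z_1$ proves the claim. ∎

*Proof of Lemma 3.2.* The function $\Phi$ is smooth and convex, and it satisfies
$$\Phi\ge h_S,\qquad\Phi(0)\le\lambda\omega,\qquad\nabla\Phi\in\operatorname{conv}S,\qquad\operatorname{tr}\nabla^2\Phi\le\omega/\lambda.\tag{4}$$
The first property is Jensen's inequality, and the second is the definition of the width. The third holds because $\nabla h_S\in S$ almost everywhere. For the fourth, differentiating the Gaussian density gives
$$\operatorname{tr}\nabla^2\Phi(\theta)=\lambda^{-1}\mathbb E\langle\gamma,\nabla h_S(\theta+\lambda\gamma)\rangle\le\lambda^{-1}\mathbb Eh_S(\gamma).$$
Apply Lemma 3.1 to $\Phi$ at each step and sum:
$$\mathbb E\Phi(\theta_T)\le\lambda\omega-\sum_ta_t\mathbb E\langle g_t,v_t\rangle+\frac{2\omega}\lambda\sum_ta_t^2\mathbb E\|g_t\|^2.$$
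The left side is at least $\mathbb E\langle\theta_T,\bar w\rangle=-\sum_ta_t\mathbb E\langle g_t,\bar w\rangle$. ∎

Any smooth convex potential satisfying (4) can be used. For an $\ell_1$ ball with center $u$ and radius $B$, and $\omega^2=2B^2\log(2d)$, one such potential is $\langle u,\theta\rangle+\frac Bb\log\sum_i2\cosh(b\theta_i)$ with $b=\omega/(\lambda B)$.

### B.2 Proof of Theorem 3.3

(a) By convexity and the definition of $x_t$,
$$A_tR(x_t)-A_{t-1}R(y_{t-1})-a_tR(\bar w)\le\langle g_t,A_tx_t-A_{t-1}y_{t-1}-a_t\bar w\rangle=a_t\langle g_t,v_t-\bar w\rangle.$$
Lemma 3.1 gives $\mathbb ER(y_t)\le\mathbb ER(x_t)-\mathbb E\|g_t\|^2/(8\tau)$. Sum over $t$ and use Lemma 3.2:
$$A_T\big(\mathbb ER(y_T)-R(\bar w)\big)\le32\tau\omega^2+\sum_t\Big(\frac{t^2}{16\tau}-\frac{A_t}{8\tau}\Big)\mathbb E\|g_t\|^2.$$
Since $A_t\ge t^2/2$, the sum is non-positive and the claim follows.

(b) By (2), $\frac{2\omega}\lambda\|g_t\|^2\le\rho(R(x_t)-R^*)$. Lemma 3.2 and convexity then give
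$$(1-\rho)(\mathbb ER(\bar x)-R^*)\le R(\bar w)-R^*+\frac{4\bar L\omega^2}{\rho T}.$$
Finally, $1/(1-\rho)\le1+2\rho\le2$. ∎

### B.3 Proof of Theorem 3.4

We use the theorem of Figiel, Tomczak-Jaegermann and Pisier (Pisier, 1989, Chapters 2–3). For every origin-symmetric convex body $K\subset\mathbb R^j$, with associated norm $\|\cdot\|_K$, there is a positive definite matrix $B$ such that
$$\mathbb E\|B\gamma\|_K\le\tfrac1{10},\qquad\mathbb Eh_K(B^{-1}\gamma)\le Cj\log(2j).$$

Let $E$ be a subspace of dimension $j\ge16$, and apply this to $K=P_ES$. Let $b$ be the $\lceil j/2\rceil$-th largest eigenvalue of $B$. Draw $x=B\gamma\in E$ and set
$$R(w)=\tfrac12\|P_Ew\|^2-\langle x,w\rangle.$$
Here $\tau=j$ and $\bar L=1$. With probability at least $0.9$ we have $x\in K$, so that $R$ has a minimizer in $S$. Take $T=\lfloor j/8\rfloor\ge j/16$. Under either hypothesis, Markov's inequality shows that the output $\hat w$ satisfies $\|P_E\hat w-x\|^2\le CW^2/j$ with probability at least $0.8$.

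The answers are determined by at most $j/4$ adaptive linear measurements of $\gamma$. Given these, $\gamma$ is standard Gaussian on an affine subspace of codimension at most $j/4$. So the conditional covariance of $x$ has at least $j/4$ eigenvalues that are at least $b^2$. By Anderson's inequality and the median of a chi-squared variable, $\|P_E\hat w-x\|^2\ge b^2j/8$ with probability at least $1/2$. Hence $b\le CW/j$.

Let $F\subset E$ be spanned by the $\lfloor j/2\rfloor$ lowest eigenvectors of $B$. Then $P_F\preceq b^2B^{-2}$, and Jensen's inequality gives
$$\omega(P_FS)\le b\,\mathbb Eh_K(B^{-1}\gamma)\le CW\log(2j).$$
Moreover $\omega(P_ES)\le\omega(P_FS)+\omega(P_{E\cap F^\perp}S)$. Start with $E=\mathbb R^d$ and iterate. After $O(\log 2d)$ steps the dimension is below $16$, and the remaining width is at most $4\max_{w\in S}\|w\|$. ∎

### B.4 Finite Differences

The quotient $(R(x+\mu z)-R(x))/\mu$ differs from $\langle\nabla R(x),z\rangle$ by at most $\mu\bar L\|z\|^2/2$. In accelerated mode we may take $\bar L=\tau$.

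Both $\nabla R$ and $\nabla\Phi$ are Lipschitz. By induction on $t$, using this quotient moves the output of Algorithm 1 by at most $\mu P(\|z_1\|,\dots,\|z_T\|)$, where the polynomial $P$ depends only on the input parameters. The feasible output stays in $\operatorname{conv}S$. By (2), the bound on $\mathbb ER-R^*$ changes by a factor $1+\eta$ and an additive term $O(\mu^2/\eta)$. Both changes can be made as small as needed, so the results of Section 4 hold with function values alone.

## C Proofs of Section 4.2

### C.1 Proof of Theorem 4.1

Put $\Delta=R(\bar w)-R^*$. The value of $\omega$ in Algorithm 2 is valid because $\mathbb E\|\gamma\|_\infty\le\sqrt{2\log(2d)}$.

Consider a stage with $\|w_j-\bar w\|\le r_j$ and $\Delta\le10^{-3}\nu r_j^2$. Since $w_j-\bar w$ is $2k$-sparse, $\bar w\in S_j$. We claim that the result $v$ of step 1 satisfies
$$\mathbb ER(v)-R^*\le2\Delta+10^{-3}\nu r_j^2.\tag{5}$$
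In setting (a) this is Theorem 3.3(a).

In setting (b), every Hessian entry is at most $L$ in absolute value, so $h^\top\nabla^2R\,h\le L\|h\|_1^2$. Given $\bar x$, the vector $v-\bar x$ is a sum of $q$ independent centered terms, each of $\ell_1$ norm at most $2\sqrt{2k}\,r_j/q$. Adding them one at a time raises the expected value of $R$ by at most $4Lkr_j^2/q\le4\cdot10^{-4}\nu r_j^2$ in total. Theorem 3.3(b) now gives (5).

By Markov's inequality, the point $v$ kept in step 2 has $R(v)-R^*\le0.006\,\nu r_j^2$, except with probability $p/J$. In setting (b), $v-\bar w$ is $(q+2k)$-sparse. Therefore, in both settings,
$$\tfrac\nu4\|v-\bar w\|^2\le R(v)+R(\bar w)-2R\big(\tfrac{v+\bar w}2\big)\le0.007\,\nu r_j^2.$$
So $\|v-\bar w\|\le r_j/4$. By (3), step 3 accepts the projected point, and $\|w_{j+1}-\bar w\|\le r_{j+1}$.

Let $j^*$ be the first $j<J$ with $\Delta>10^{-3}\nu r_j^2$, or $J$ if there is none. With probability at least $1-p$ we have $\|w_{j^*}-\bar w\|\le r_{j^*}$. If $j^*=J$, this is at most $\varepsilon$. Otherwise the later stages move the iterate by at most $4r_{j^*}$ in total, and $5r_{j^*}\le160\sqrt{\Delta/\nu}$. ∎

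### C.2 Proof of Corollary 4.2

Let $\eta=\rho/10$ and $\mathcal E=R(\bar w)+\nu\varepsilon^2$. Run Algorithm 2 with $p=\eta\varepsilon^2/(2\bar\kappa D^2)$. Then, for each $j=0,\dots,J$, run feasible mode with parameter $\eta$ for $\lceil C\bar\kappa k\log(2d)/\rho^2\rceil$ steps on
$$\Gamma\cap\{w:\|w-w_J\|_1\le5\sqrt{2k}\,r_j\}.$$
Apply $\bar\Pi^{k'}_\Gamma$ to each output, and return the best among these points and $0$.

Suppose that Algorithm 2 succeeds. By C.1, the set with index $j^*$ contains $\bar w$, and $r_{j^*}^2\le10^3\mathcal E/\nu$. By Theorem 3.3(b), the corresponding output $x\in\Gamma$ satisfies $\mathbb ER(x)\le(1+2\eta)R(\bar w)+\eta\mathcal E$. Since $w_J$ is $k$-sparse,
$$\|\bar\Pi^{k'}_\Gamma(x)-x\|^2\le\|\mathcal H_{k'}(x)-x\|^2\le\frac{\|x-w_J\|_1^2}{k'-k}\le\frac{\eta^2\mathcal E}{\bar L}.$$
By (2), $R(\bar\Pi_\Gamma^{k'}(x))\le(1+\eta)R(x)+\eta\mathcal E$.

Failure of Algorithm 2 contributes at most $pR(0)\le p(2R(\bar w)+\bar LD^2)\le\eta\mathcal E$ to the expectation. The total is at most $R(\bar w)+\rho\mathcal E$. ∎

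## D Proofs of Section 4.3

### D.1 Useful Lemmas

The *transcript* of a procedure is the list of answers it receives. Its density is a product of conditional densities, so it can be computed as if the realized queries had been fixed in advance. We write TV for total variation distance, and use Pinsker's inequality $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$.

Throughout, $G$ is an $n\times d$ standard Gaussian matrix. We use two standard facts (Foucart & Rauhut, 2013, Chapter 9).

- For an $n\times m$ standard Gaussian matrix with $m\le n$, each of the bounds $\sigma_{\min}\ge\sqrt n-\sqrt m-t$ and $\sigma_{\max}\le\sqrt n+\sqrt m+t$ fails with probability at most $e^{-t^2/2}$.
- If $n\ge Cs\log(ed/s)$, then with probability at least $0.99$ every $s$-sparse $h$ satisfies $\frac12\|h\|^2\le\|Gh\|^2/n\le2\|h\|^2$.

For a positive semidefinite quadratic form $\Sigma$, the *$\Sigma$-oracle* is a random linear map into $\mathbb R^n$ whose coordinates are independent centered Gaussian functionals with variance $\Sigma(u)$ at $u$.

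**Lemma D.1** (Rank-one change of covariance). Let $\Sigma$ and $\Sigma'=\Sigma+\epsilon f^2$ be positive semidefinite, where $f$ is linear and $\epsilon=\pm1$. Suppose that a deterministic procedure makes boundedly many queries, and that $f^2\le\alpha\Sigma$ always holds on their span, with $\alpha\le\frac12$. Then its transcripts under the two oracles satisfy $\mathrm{TV}\le\alpha\sqrt n$.

*Proof.* Directions in the span with $\Sigma=0$ receive the answer $0$ from both oracles. So we may take the queries $u_t$ to be $\Sigma$-orthonormal. Under the $\Sigma$-oracle, each answer $\xi_t$ is then standard Gaussian given the past.

Put $c_t=f(u_t)$, $v=\sum_tc_t^2\le\alpha$ and $\zeta=\sum_tc_t\xi_t$. Since $c_t$ is chosen before $\xi_t$ is seen, $\mathbb E\|\zeta\|^2=n\,\mathbb Ev$. Under the $\Sigma'$-oracle, the covariance across queries is $(\delta_{tt'}+\epsilon c_tc_{t'})$. The log-likelihood ratio of $\Sigma$ against $\Sigma'$ is therefore
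$$\frac n2\log(1+\epsilon v)-\frac{\epsilon\|\zeta\|^2}{2(1+\epsilon v)}\le\frac\epsilon2\big(nv-\|\zeta\|^2\big)+\alpha\|\zeta\|^2.$$
Its expectation is at most $n\alpha^2$. ∎

**Lemma D.2** (Hidden shift). Let $b\sim N(0,I_n)$ be independent of $G$. Suppose that a deterministic procedure makes at most $n/4$ queries, and that their span $U$ always satisfies $\|P_Ue_i\|^2\le\alpha$. Then its transcripts under the oracles
$$u\mapsto(Gu,\langle Gu,b\rangle)\qquad\text{and}\qquad u\mapsto(Gu,\langle Gu,b\rangle+\beta u_i)$$
satisfy $\mathrm{TV}\le2\beta\sqrt{\alpha/n}+e^{-n/32}$.

*Proof.* Take the queries $u_t$ orthonormal, with answers $(\xi_t,y_t)$. Under both oracles, $\xi_t$ is standard Gaussian given $b$ and the past. Let $\Xi$ be the matrix with columns $\xi_t$. Halt before revealing $y_t$ if $\sigma_{\min}(\Xi)<\sqrt n/4$. This happens with probability at most $e^{-n/32}$.

Let $BB^\top=\Xi^\top\Xi$ be the lower triangular Cholesky factorization over the completed queries, and let $a=(\langle u_t,e_i\rangle)_t$. Given everything revealed before $y_t$, the variable $(B^{-1}y)_t$ is normal with variance $1$. Its mean is $0$ under the first oracle and $\beta(B^{-1}a)_t$ under the second. The chain rule gives
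$$\mathrm{KL}=\tfrac12\beta^2\,\mathbb E\|B^{-1}a\|^2\le8\beta^2\alpha/n.\qquad∎$$

### D.2 The Random Minimizer

Take disjoint blocks $I_1,\dots,I_k\subseteq[d]$ of size $N=\lfloor d/k\rfloor$, so that $kN\ge d/2$. Draw $X_j\in I_j$ uniformly and independently, and set
$$w^*=\sum_je_{X_j},\qquad w_{-j}=w^*-e_{X_j},\qquad D=\sqrt k.$$
Other values of $D$ and $\nu$ follow by rescaling. If $\|w-w^*\|^2\le k/12$, then at most $k/3$ entries of $w-w^*$ have magnitude at least $\frac12$. Consequently:

$(\ast)$ For such a $w$, at least $2k/3$ indices $j$ have $w_{X_j}>\frac12$, and these entries are among the $2k$ largest of $w$.

Each random function below belongs to the required class with probability at least $0.9$. After fixing the random seed, we may therefore assume that the algorithm is deterministic, makes at most $T$ queries on any answers, and with probability at least $\frac12$ receives a valid instance and succeeds. We will give it a stronger, linear oracle. Let $V_t$ be the span of the first $t$ vectors it submits.

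### D.3 Proof of Theorem 4.3

**The instance.** For the first bound, let $\kappa_0=\kappa$ and $Z=I-\sum_je_{X_j}e_{X_j}^\top$, and let $Z_{-j}$ be the same matrix with the $j$-th term omitted. For the second bound, let $\kappa_0=1$ and $Z=Z_{-j}=I$. With a small absolute constant $\delta\le10^{-3}$, put
$$n=\big\lceil\max\{\kappa_0d/\bar\kappa,\sqrt{\kappa_0kd}\}\big\rceil\le d,\qquad A=\delta\sqrt{\kappa_0/n}\,GZ,\qquad\sigma=\delta\sqrt{k/n}.$$
Draw $b\sim N(0,I_n)$ independently, and define
$$Q(w)=\tfrac12\|w-w^*\|^2+\tfrac12\|Aw\|^2-\sigma\langle Aw,b\rangle.$$
The number $n\ge\sqrt{kd}$ is a large multiple of $k\log(ed/k)$. So with probability at least $0.9$ we have $\|G\|\le3\sqrt d$, $\|b\|\le2\sqrt n$, and $\|Gh\|\le2\sqrt n\|h\|$ for all $2k$-sparse $h$. We construct $R$ on this event.

Write $h=w-w^*$, $H=I+A^\top A$ and $\|h\|_H^2=h^\top Hh$. Then
$$Q(w)=Q(w^*)+\tfrac12\|h\|_H^2-\ell(h),\qquad\ell(h)=\langle Ah,\sigma b-Aw^*\rangle,\qquad|\ell(h)|\le4\delta\sqrt k\,\|h\|_H.\tag{6}$$
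Fix a smooth function $\chi$ equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Set
$$R(w)=Q(w^*)+\tfrac12\|h\|_H^2-\ell(h)\,\chi\big(16\|h\|_H^2/k\big).$$
In the variable $x=4H^{1/2}h/\sqrt k$, this equals $\frac k{16}\big[\frac12\|x\|^2-\langle g,x\rangle\chi(\|x\|^2)\big]$ plus a constant, where $\|g\|\le16\delta$. The Hessian of $\langle g,x\rangle\chi(\|x\|^2)$ has norm at most $(6\|\chi'\|_\infty+4\|\chi''\|_\infty)\|g\|$, which is at most $\frac12$ for small $\delta$.

Thus $\frac12H\preceq\nabla^2R\preceq\frac32H$, and $w^*$ is the minimizer of $R$. With $\nu=\frac12$, the restricted and global condition numbers are at most $3(1+4\delta^2\kappa_0)\le\kappa$ and $3(1+9\delta^2\kappa_0d/n)\le\bar\kappa$. So $R$ belongs to the class.

**Reduction to a linear oracle.** Run the algorithm on $Q$ instead of $R$. The two runs agree until a queried point has $\|h\|_H<\sqrt k/4$. If that happens, (6) shows that the queried point with the least value of $Q$ has $\|h\|\le\sqrt k/4+8\delta\sqrt k\le\sqrt{k/12}$. So whenever the run on $R$ succeeds, $(\ast)$ applies to this point or to the output of the run on $Q$.

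Each query to $Q$ can be answered with two calls to the linear oracle
$$u\mapsto\big(GZu,\ \langle GZu,b\rangle+\beta\langle u,w^*\rangle\big),\qquad\beta=\frac n{\delta^2\sqrt{\kappa_0k}}.\tag{7}$$
At the end, also submit the coordinate vectors of the $2k$ largest entries of each of the two candidate points. There are at most $m=2T+4k$ calls in all. With probability at least $\frac12$, the space $V_m$ contains $e_{X_j}$ for at least $2k/3$ indices $j$.

**Comparison in one block.** Suppose that $m\le n/4$, and set
$$\alpha=10^{-4}n/\beta^2=10^{-4}\delta^4\kappa_0k/n.$$
For a given $j$, let $U_t=Z_{-j}V_t$. Let $E_j$ be the event that, for some $t$,
$$\|P_{U_t}e_{X_j}\|^2>\alpha\qquad\text{and}\qquad\sum_{i\in I_j}\|P_{U_t}e_i\|^2\le\frac{6(m+k)}k.\tag{8}$$
For every $j$, the space $U_m$ lies in $V_m+\operatorname{span}(e_{X_1},\dots,e_{X_k})$, which has dimension at most $m+k$. So the second condition fails at $t=m$ for at most $k/6$ indices $j$. On success, $E_j$ therefore holds for at least $k/2$ indices. Fix a $j$ with $\Pr(E_j)\ge\frac14$.

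Define a *null oracle* by replacing $(Z,w^*)$ with $(Z_{-j},w_{-j})$ in (7). Under it, $X_j$ is independent of the transcript and of the other $X_l$. Both quantities in (8) are non-decreasing in $t$. Considering the last $t$ at which the second condition holds gives
$$\Pr\nolimits_{\rm null}(E_j)\le\frac{6(m+k)}{\alpha kN}.$$

Now condition on all the $X_l$, and halt just before the first call that makes $\|P_{U_t}e_{X_j}\|^2>\alpha$. The halted transcript determines that call, so it determines $E_j$. Regard $Z_{-j}u$ as the query, and subtract the known term $\beta\langle u,w_{-j}\rangle$ from each answer. We pass from the null oracle to (7) in two steps.

1. Add the shift $\beta u_{X_j}$. By Lemma D.2, this costs at most $0.02+e^{-n/32}$ in total variation.
2. For the first bound only, replace column $X_j$ of $G$ by zero. Given $b$, the scalar answer is a function of the query and the vector answer. Lemma D.1, with $\Sigma(u)=\|u\|^2$ and $f(u)=u_{X_j}$, bounds the cost by $\alpha\sqrt n$. This is at most $10^{-4}$, because $d\ge(\kappa k)^3$ implies $n\ge(\kappa k)^2$.

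The total cost is at most $0.05$. Hence $\Pr_{\rm null}(E_j)\ge\frac15$, and $m+k\ge\alpha d/60$.

We have shown that
$$2T+5k\ge\min\{n/4,\ \alpha d/60\}\ge c\min\{\bar\kappa k,\sqrt{\kappa_0kd}\}.$$
When the constant $C$ in the statement is large, the right side exceeds $10k$. The theorem follows. ∎

### D.4 Proof of Theorem 4.4

**The instance.** Let $n=\lceil18d/\bar\kappa\rceil$ and
$$R(w)=\frac1{2n}\|G(w-w^*)\|^2.$$
With probability at least $0.9$, this function is $(\frac12,s)$-RSC, $(2,s)$-RSS and $9d/n$-smooth, so it belongs to the class.

Give the algorithm the oracle $(u,a)\mapsto G(u+aw^*)$ on $\mathbb R^d\times\mathbb R$. After an initial call at $(0,1)$, each query takes two calls of the form $(u,0)$. Submit the output as a last call. The spaces $V_t$ are spanned by these $m=2T+1$ vectors $u$.

**Marked coordinates.** Set $\alpha=10^{-7}k/n$. For a given $j$, put
$$p_t=P_{V_t}w_{-j},\qquad\sigma_t^2=1+\|w_{-j}-p_t\|^2.$$
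Call $i\in I_j$ *marked* at time $t$ if $\|P_{V_t}e_i\|^2>\alpha$ or $|\langle p_t,e_i\rangle|\ge\frac14$. Let $E_j$ be the event that, for some $t$,
$$X_j\text{ is marked at time }t,\qquad\sigma_{t-1}^2\ge\frac k{32},\qquad\sum_{i\in I_j}\|P_{V_t}e_i\|^2\le\frac{6m}k.$$

On success, there is a first time $t\ge1$ with $\operatorname{dist}(w^*,V_t)\le\sqrt k/4$. Entry $X_j$ of $P_{V_t}w^*$ equals $\|P_{V_t}e_{X_j}\|^2+\langle p_t,e_{X_j}\rangle$. So by $(\ast)$, at least $2k/3$ of the $X_j$ are marked at this time. The second condition holds for every $j$, because $1+\|w_{-j}-p_{t-1}\|>\sqrt k/4$. The third fails for at most $k/6$ indices. As before, we can fix a $j$ with $\Pr(E_j)\ge\frac14$.

**The null oracle.** Let the null oracle be the $\Sigma_0$-oracle for
$$\Sigma_0(u,a)=\|u+aw_{-j}\|^2+a^2.$$
Under it, $X_j$ is independent of the transcript and of the other $X_l$.

Group the times by the value of $\lfloor64\|p_t\|^2\rfloor$. There are at most $64k$ groups. Since the spaces $V_t$ are nested, the vectors $p_t$ in one group differ by at most $\frac18$ in norm. Each $p_t$ has at most $64k$ entries of magnitude at least $\frac18$. So at most $(64k)^2$ coordinates ever satisfy $|\langle p_t,e_i\rangle|\ge\frac14$. Therefore
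$$\Pr\nolimits_{\rm null}(E_j)\le\frac{6m}{\alpha kN}+\frac{(64k)^2}N.\tag{9}$$

**Comparison.** Condition on all the $X_l$, and write $i=X_j$. Halt just before the first call that marks $i$ or makes $\sigma_t^2<k/32$. Since $\sigma_t$ is non-increasing and the block sum is non-decreasing, the halted transcript determines $E_j$. On the span of the completed calls,
$$\Sigma_0\ge\frac{ka^2}{32},\qquad|a|\le6\sqrt{\Sigma_0/k},\qquad\|u\|\le7\sqrt{\Sigma_0},\qquad|u_i|\le7\sqrt{\alpha\Sigma_0}.$$
The true oracle has quadratic form $\Sigma_0+2au_i=\Sigma_0+f_+^2-f_-^2$, where
$$f_\pm=\frac{(\alpha k)^{1/4}a\pm(\alpha k)^{-1/4}u_i}{\sqrt2}.$$
On the same span, $f_\pm^2\le85\sqrt{\alpha/k}\,\Sigma_0$. Apply Lemma D.1 twice, passing through $\Sigma_0+f_+^2$. The total variation distance is at most $170\sqrt{n\alpha/k}\le0.06$.

So the left side of (9) is at least $0.19$. Since $d\ge Ck^3$, its last term is at most $0.09$. Hence
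$$2T+1=m\ge\alpha d/120\ge c\bar\kappa k,$$
and the theorem follows because $\bar\kappa\ge C$. ∎
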